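\documentclass{amsart}
\usepackage{amssymb,tikz-cd}

\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{constr}[thm]{Construction}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\Op}{\mathcal O}
\newcommand{\Sp}{\mathcal S}
\newcommand{\Lo}{\mathrm L}
\newcommand{\bW}{\mathbf W}
\newcommand{\bC}{\mathbf C}
\newcommand{\bF}{\mathbf F}
\newcommand{\bJ}{\mathbf J}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\Rel}{\mathrm{RelCat}}
\newcommand{\Model}{\mathrm{Model}}
\newcommand{\Closed}{\mathrm{Closed}}
\newcommand{\Alg}{\mathrm{Alg}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Ar}{\mathrm{Ar}}
\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\triv}{\mathrm{triv}}
\newcommand{\pt}{\mathrm{pt}}
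\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{Model $\infty$-categories are Quillen equivalent to their localizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every model $\infty$-category is Quillen equivalent to its own localization, by a natural span that respects: (i) Quillen adjunctions in any number of variables; (ii) monoidal and symmetric monoidal structures; (iii) enrichments; and (iv) monoidal structures over an arbitrary $\infty$-operad. In each case, inverting the Quillen equivalences therefore yields exactly the $\infty$-category of finitely bicomplete $\infty$-categories with the corresponding closed structure. No presentability or properness is assumed.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

\subsection{Recovering model $\infty$-categories from their localizations}

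Given a relative $\infty$-category $(\M,\bW)$, write $\gamma:\M\to\Lo\M$ for the functor that freely inverts $\bW$. Mazel-Gee introduced model structures on such data in \cite{MG1}. He proved in \cite{MG2} that Quillen adjunctions, two-variable Quillen adjunctions, monoidal structures and enrichments all descend from model $\infty$-categories to their localizations.

Those results run in one direction, and one would like to know that nothing is lost on the way down. Does the localization, with its derived structure, determine a model $\infty$-category up to Quillen equivalence? Does every structure-preserving adjunction between localizations come from Quillen adjunctions? These are modern forms of Quillen's request for a description of the structure that a Quillen equivalence preserves \cite[Chapter I]{Qui}. The known positive answers concern combinatorial model $1$-categories, where one can argue with generators and relations. Here we answer both questions for all model $\infty$-categories, and for all of the structures of \cite{MG2} at once.

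The localization is itself a model $\infty$-category $(\Lo\M)_\triv$: its weak equivalences are the equivalences, and every map is both a cofibration and a fibration. So it makes sense to compare it with $\M$ directly. The functor $\gamma$ will not do this, as it is rarely an adjoint. Indeed, already for simplicial sets there is no left Quillen equivalence in either direction (Example~\ref{ex:single}). We show that two steps always suffice.

\begin{thm*}[\ref{thm:model}]
Every model $\infty$-category $\M$ fits into a span of left Quillen equivalences
\[ \M \xleftarrow{\ t\ } \Theta(\M) \xrightarrow{\ s\ } (\Lo\M)_\triv . \]
\end{thm*}

\begin{thm*}[\ref{thm:span}]
For any $\infty$-operad $\Op$, if $\M$ is an \textbf{$\Op$-monoidal model $\infty$-category} then so is $\Theta(\M)$, and the span is $\Op$-monoidal and natural in $\M$.
\end{thm*}

\begin{thm*}[\ref{thm:class}]
Inverting the Quillen equivalences in the $\infty$-category of $\Op$-monoidal model $\infty$-categories yields the $\infty$-category of finitely bicomplete closed $\Op$-monoidal $\infty$-categories and $\Op$-monoidal left adjoints.
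\end{thm*}

Suitable choices of $\Op$ give each of the structures treated in \cite{MG2}. Other choices give $\mathbb E_n$-monoidal structures and arbitrary coherent diagrams of Quillen adjunctions. For instance, \emph{any} two symmetric monoidal model categories with equivalent symmetric monoidal localizations are joined by four strong symmetric monoidal Quillen equivalences of model $\infty$-categories (Corollary~\ref{cor:zigzag}). We also obtain the analog for model $\infty$-categories of Hovey's tenth problem \cite{Hov}, which asks whether every monoidal model category is monoidally Quillen equivalent to a simplicial one (Corollary~\ref{cor:hovey}).

\begin{rem}
An object of $\Theta(\M)$ is an object $X\in\M$ together with an object of $\Lo(\M_{/X})$, which we think of as a homotopy type lying over $X$. The functor $t$ remembers $X$, and $s$ remembers the homotopy type. The cofibrant objects of $\Theta(\M)$ are just those of $\M$. Thus we turn $\gamma$ into a left adjoint by adjoining new non-cofibrant objects. It is important to localize the slices rather than to slice the localization. This is why no properness is needed.
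\end{rem}

\begin{rem}
The closest earlier results are the following.
\begin{itemize}
\item Dugger \cite{Dug} and Lurie \cite[\S A.3.7]{HTT} showed that combinatorial model categories up to Quillen equivalence correspond to presentable $\infty$-categories. Pavlov \cite{Pav} promoted this to an equivalence of $\infty$-categories.
\item Nikolaus--Sagave \cite{NS} showed that every presentably symmetric monoidal $\infty$-category comes from a symmetric monoidal model category. Arakawa \cite{Ara} proved the symmetric monoidal version of Pavlov's theorem, and so settled Hovey's problem in the combinatorial symmetric monoidal case. His non-symmetric version uses semi-model categories.
\item Szumi{\l}o \cite{Szu} classified cofibration categories, with no presentability assumption. That theory involves neither adjoints nor monoidal structures.
\end{itemize}
Our main tool is the fiberwise localization of \cite{Hin,MG2}. One of the two weak factorization systems on $\Theta(\M)$ is of the type familiar from model structures on bifibrations \cite{Roi,HP,CM}. Our cofibrations and weak equivalences differ from those used there; in particular, our weak equivalences need not lie over weak equivalences. We handle non-cofibrant units by adjoining them to the cofibrant objects, as in \cite{Ara}.
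\end{rem}

\begin{rem}\label{rem:scope}
Even when $\M$ is a $1$-category, $\Theta(\M)$ and $\Lo\M$ usually are not. So we do not reprove the theorems of Pavlov and Arakawa, whose zigzags stay among $1$-categories, and we do not settle Hovey's problem in its original $1$-categorical form. For general $\Op$ the passage to $\infty$-categories cannot be avoided: the $1$-categorical analog of Theorem~\ref{thm:class} is false (Example~\ref{ex:strict}).
\end{rem}

\subsection{Conventions}

We use the definitions of \cite[\S1]{MG1}. A model $\infty$-category is thus only required to be finitely bicomplete, and its factorizations need not be functorial. Ordinary model categories are examples. Slices and coslices carry the model structures created by the forgetful functors. We write $\M^c$ for the full subcategory of cofibrant objects, and $\varnothing$ and $\pt$ for initial and terminal objects. A \emph{left Quillen equivalence} is the left adjoint of a Quillen equivalence.

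A map of spaces is a \emph{surjection} if it is surjective on $\pi_0$. For morphisms $i:a\to b$ and $p:x\to y$, put
\[ \Sq(i,p)=\hom(a,x)\times_{\hom(a,y)}\hom(b,y). \]
Then $i$ has the left lifting property against $p$ exactly when $\hom(b,x)\to\Sq(i,p)$ is a surjection.

We take $\Cat_\infty$ and $\Rel_\infty$ in a universe large enough to contain the $\infty$-categories under discussion. The words ``locally small'' and ``bicomplete'' refer to a fixed smaller universe.

\subsection{Outline}

\begin{itemize}
\item In \S\ref{sec:statements}, we define $\Op$-monoidal model $\infty$-categories and state the two main theorems.
\item In \S\ref{sec:fiberwise}, we list the results that we quote, and construct the $\infty$-category $\Theta(\M)$.
\item In \S\ref{sec:model}, we give $\Theta(\M)$ its model structure.
\item In \S\ref{sec:proofs}, we prove Theorems~\ref{thm:span} and~\ref{thm:class}.
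\item In \S\ref{sec:consequences}, we draw consequences and give two examples that limit possible improvements.
\end{itemize}

\section{$\Op$-monoidal model $\infty$-categories and their localizations}\label{sec:statements}

The structures studied in \cite{MG2} all consist of several model $\infty$-categories and a coherent system of Quillen multifunctors among them. An $\infty$-operad indexes such a system. In \S\ref{sub:defs} we make this precise; the possibility of doing so is raised in \cite[Remark 5.8]{MG2}. In \S\ref{sub:thms} we state our results, whose proofs occupy \S\S\ref{sec:fiberwise}--\ref{sec:proofs}.

\subsection{$\Op$-monoidal model structures}\label{sub:defs}

Fix an $\infty$-operad $\Op$. An \emph{$\Op$-monoidal $\infty$-category} is an object $\M\in\Alg_\Op(\Cat_\infty)$, for the cartesian structure on $\Cat_\infty$. It has an $\infty$-category $\M_a$ for each color $a$, and a functor
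\[ \varphi:\M_{a_1}\times\dots\times\M_{a_n}\to\M_b \]
for each operation. The morphisms of $\Alg_\Op(\Cat_\infty)$ are the (strong) \emph{$\Op$-monoidal functors}. We often suppress the colors.

For $n\geq1$, morphisms $f_j$ of $\M_{a_j}$ determine a cube $[1]^n\to\M_b$. Their \emph{pushout product} $\varphi^\square(f_1,\dots,f_n)$ is the map to the last vertex from the colimit of the rest of the cube.

\begin{defn}
We call $\M$ \textbf{closed} if each operation is a left adjoint in each variable separately. We write $\Closed_\Op\subset\Alg_\Op(\Cat_\infty)$ for the following subcategory. Its objects are the closed $\M$ with every $\M_a$ finitely bicomplete. Its morphisms are the $F$ with every $F_a$ a left adjoint.
\end{defn}

\begin{defn}\label{def:omodel}
Let $\M\in\Closed_\Op$ have a model structure on each $\M_a$. Let $\M^\flat\subset\M$ be the smallest family of full replete subcategories that contains the cofibrant objects and is closed under all operations, including the nullary ones. We call $\M$ an \textbf{$\Op$-monoidal model $\infty$-category} if the following axioms hold.
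\begin{itemize}
\item \emph{(pushout product)} For $n\ge1$, if $f_1,\dots,f_n$ are cofibrations, then $\varphi^\square(f_1,\dots,f_n)$ is a cofibration, which is acyclic if some $f_j$ is.
\item \emph{(unit)} The operations on $\M^\flat$ preserve weak equivalences.
\end{itemize}
An \textbf{$\Op$-monoidal left Quillen functor} is an $\Op$-monoidal functor $F:\M\to\N$ such that every $F_a$ is left Quillen and preserves weak equivalences between objects of $\M^\flat_a$. It is a \textbf{Quillen equivalence} if every $F_a$ is a left Quillen equivalence.

We obtain an $\infty$-category $\Model_\Op$, whose hom-spaces are the corresponding unions of components of the hom-spaces of $\Alg_\Op(\Cat_\infty)$.
\end{defn}

A morphism of $\Model_\Op$ automatically carries $\M^\flat$ into $\N^\flat$. Taking some $f_j$ to be $\varnothing\to A_j$ in the first axiom shows that an operation becomes a left Quillen functor when all variables but one are fixed at cofibrant objects. So if the nullary operations have cofibrant values, then $\M^\flat=\M^c$. In that case both conditions involving $\M^\flat$ follow from Ken Brown's lemma.

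\begin{ex}
If $\Op$ has only unary operations, so that it is an $\infty$-category, then an object of $\Model_\Op$ is an $\Op$-shaped diagram of left Quillen functors. If $\Op$ is free on one binary operation among three colors, it is a two-variable Quillen adjunction.
\end{ex}

\begin{ex}
For the associative, commutative and right module operads, we recover the monoidal, symmetric monoidal and enriched model $\infty$-categories of \cite[Definitions 5.1, 5.5 and 6.1]{MG2}. In the last case the enriching $\infty$-category is part of the data.

Only the unit axiom needs comment. Here $\M^\flat$ consists of the cofibrant objects and the unit $\mathbf 1$. The axiom in \cite{MG2} asks that tensoring with cofibrant objects preserve one cofibrant replacement $Q\mathbf 1\to\mathbf 1$, and ours implies this. Conversely, assume that axiom and choose an acyclic fibration $Q'\to\mathbf 1$ with $Q'$ cofibrant. Every cofibrant replacement of $\mathbf 1$ factors through $Q'$ by a weak equivalence. By Ken Brown's lemma and two-out-of-three, all of them are preserved. For a general weak equivalence in $\M^\flat$, precompose with a cofibrant replacement of its source and use two-out-of-three again.
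\end{ex}

\begin{ex}
Any object of $\Closed_\Op$, with the trivial model structures, is an $\Op$-monoidal model $\infty$-category. This defines a functor $(-)_\triv:\Closed_\Op\to\Model_\Op$.
\end{ex}

\subsection{The comparison theorems}\label{sub:thms}

Localization $\Rel_\infty\to\Cat_\infty$ preserves finite products \cite[Proposition 7.1.13]{Cis}, so it carries $\Op$-algebras to $\Op$-algebras. The unit axiom makes $(\M^\flat,\bW)$ an $\Op$-algebra in $\Rel_\infty$, and we write $\Lo\M$ for its localization. We will see in Lemma~\ref{lem:L} that $(\Lo\M)_a\simeq\Lo(\M_a)$ and that this defines a functor
\[ \Lo:\Model_\Op\to\Closed_\Op . \]
In the cases considered in \cite{MG2}, this is the derived structure constructed there. Both are obtained by localizing the non-unital structure on $\M^c$, and the unital refinement is unique by the results of \cite[\S\S5.4.3--5.4.4]{HA} used there.

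\begin{thm}\label{thm:span}
There are a functor $\Theta:\Model_\Op\to\Model_\Op$ and natural Quillen equivalences
\[ \M \xleftarrow{\ t\ } \Theta(\M) \xrightarrow{\ s\ } (\Lo\M)_\triv . \]
They induce the same equivalence $\Lo\Theta(\M)\to\Lo\M$. If every $\M_a$ is locally small and bicomplete, then so are $\Theta(\M)_a$ and $\Lo\M_a$.
\end{thm}

\begin{thm}\label{thm:class}
The functor $\Lo$ induces an equivalence of $\infty$-categories
\[ \Model_\Op[(\text{Quillen equivalences})^{-1}]\xrightarrow{\ \sim\ }\Closed_\Op . \]
The same holds if both sides are restricted to objects that are locally small and bicomplete in each color.
\end{thm}

\section{Slices and fiberwise localization}\label{sec:fiberwise}

This section involves no monoidal structures. In \S\ref{sub:quoted} we collect facts about localizations. In \S\ref{sub:theta} we assemble the localizations of the slices of $\M$ into a single $\infty$-category.

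\subsection{Localizations of model $\infty$-categories}\label{sub:quoted}

We use the following published results, in which $\N$ is any model $\infty$-category.

\begin{enumerate}
\item[(R1)] A left Quillen functor $F$ preserves weak equivalences between cofibrant objects. The localization $\mathbb LF$ of its restriction to cofibrant objects is a left adjoint, and is an equivalence if $F$ is a left Quillen equivalence \cite[Lemma 3.5, Theorem 1.1, Corollary 1.3]{MG2}.

\item[(R2)] The localization $\Lo\N$ is finitely bicomplete. The functor $\gamma$ preserves $\varnothing$ and $\pt$, as well as pushouts of spans of cofibrant objects in which one leg is a cofibration. For any full subcategory $\N'$ with $\N^c\subset\N'\subset\N$, the functor $\Lo\N'\to\Lo\N$ is an equivalence. This is \cite[Theorem 7.5.18]{Cis} and its dual. For the last claim, note that $\N'$ and $\N$ are both $\infty$-categories with weak equivalences and cofibrations, with the same cofibrant objects. If $\N$ is bicomplete, then so is $\Lo\N$ \cite[Proposition 7.7.4]{Cis}.

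\item[(R3)] If $x$ is cofibrant and $y$ is fibrant, then $\hom_\N(x,y)\to\hom_{\Lo\N}(x,y)$ is a surjection, and its target is the colimit of a bisimplicial diagram of hom-spaces of $\N$ \cite[Theorem 1.9]{MG3}. In particular, $\Lo\N$ is locally small if $\N$ is. A morphism is inverted by $\gamma$ only if it is a weak equivalence \cite[Lemma 10.2]{MG3}.

\item[(R4)] If $A$ is cofibrant, then $\Lo(\N_{A/})\to(\Lo\N)_{\gamma A/}$ is an equivalence \cite[Corollary 7.6.13, dualized]{Cis}.

\item[(R5)] Suppose that a cocartesian fibration is classified by a diagram of relative $\infty$-categories and relative functors. Localizing its total $\infty$-category at the fiberwise weak equivalences gives the cocartesian fibration classified by the diagram of localizations. The localization functor preserves cocartesian morphisms, and restricts to the localization functor on each fiber \cite[Proposition 2.3]{MG2}, \cite[Proposition 2.1.4]{Hin}.
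\end{enumerate}

\begin{lem}\label{lem:extend}
Let $A\to B$ be a cofibration between cofibrant objects of $\N$, and let $E$ be fibrant. Then
\[ \hom_\N(B,E)\to\hom_\N(A,E)\times_{\hom_{\Lo\N}(A,E)}\hom_{\Lo\N}(B,E) \]
is a surjection.
\end{lem}

\begin{proof}
On fibers over a point of $\hom_\N(A,E)$, this map is the composite
\[ \hom_{\N_{A/}}(B,E)\to\hom_{\Lo(\N_{A/})}(B,E)\to\hom_{(\Lo\N)_{\gamma A/}}(B,E). \]
In $\N_{A/}$ the object $B$ is cofibrant and $E$ is fibrant. So the first map is a surjection by (R3). The second is an equivalence by (R4).
\end{proof}

\subsection{The $\infty$-category $\Theta(\M)$}\label{sub:theta}

Let $\M$ be a model $\infty$-category.

\begin{constr}\label{con:theta}
For a full subcategory $\M^c\subset\M'\subset\M$, let $\Ar'(\M)\subset\Fun([1],\M)$ be the full subcategory of arrows $A\to X$ with $A\in\M'$. Call a morphism of arrows \emph{marked} if it is a weak equivalence on sources and an equivalence on targets. Let $\Theta(\M)$ be the localization of $\Ar'(\M)$ at the marked morphisms. We write $[A\to X]$ for the image of an arrow.

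The target functor $\Ar'(\M)\to\M$ is a cocartesian fibration. Its pushforward functors are given by postcomposition, so they preserve weak equivalences. By (R5) and (R2), it induces a cocartesian fibration
\[ t:\Theta(\M)\to\M,\qquad t[A\to X]=X, \]
classified by $X\mapsto\Lo(\M_{/X})$. In particular, $\Theta(\M)$ does not depend on $\M'$. The source functor and the diagonal induce functors
\[ s:\Theta(\M)\to\Lo\M,\quad s[A\to X]=\gamma A,
\qquad
\delta:\M\to\Theta(\M),\quad \delta X=[X\xrightarrow{\id}X]. \]
Let $\iota:\Lo\M\to\Theta(\M)$ be the inclusion of the fiber over $\pt$. We have
\[ t\delta\simeq\id,\qquad s\delta\simeq\gamma,\qquad s\iota\simeq\id . \]
\end{constr}

As in any cocartesian fibration, for $e$ over $X$ and $d$ over $Y$, the fiber of $\hom(e,d)\to\hom_\M(X,Y)$ over $f$ is
\begin{equation}\label{eq:fiber}
\hom_{\Lo(\M_{/Y})}(f_!e,d).
\end{equation}
Moreover $f_![A\to X]\simeq[A\to X\xrightarrow{f}Y]$.

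\begin{lem}\label{lem:theta}
\leavevmode
\begin{enumerate}
\item[(a)] The functor $t$ is also a cartesian fibration, and $\Theta(\M)$ is finitely bicomplete. If $\M$ is locally small and bicomplete, then so is $\Theta(\M)$.
\item[(b)] There are adjunctions $t\dashv\delta$ and $s\dashv\iota$, with $\delta$ and $\iota$ fully faithful.
\item[(c)] A morphism of $\Theta(\M)$ is $t$-cocartesian if and only if $s$ inverts it.
\item[(d)] A finite cocone in $\Theta(\M)$ is a colimit if and only if its images under $t$ and $s$ are colimits. In particular, $\delta$ preserves every finite colimit that $\gamma$ preserves.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Postcomposition $\M_{/X}\to\M_{/Y}$ is left Quillen, so the pushforward functors of $t$ are left adjoints by (R1). Hence $t$ is cartesian \cite[Corollary 5.2.2.5]{HTT}. The base and the fibers are finitely bicomplete. Pushforwards preserve colimits and pullbacks preserve limits. So $\Theta(\M)$ is finitely bicomplete by \cite[Corollary 4.3.1.11 and Proposition 4.3.1.5]{HTT} and their duals. The same argument applies to small co/limits, and local smallness follows from \eqref{eq:fiber} and (R3).

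(b) By (R2), $\delta Y$ is terminal in its fiber. So $t:\hom(e,\delta Y)\to\hom(te,Y)$ is an equivalence by \eqref{eq:fiber}. This gives $t\dashv\delta$, with invertible counit.

The functor $\iota$ is fully faithful because $\pt$ is terminal. By \eqref{eq:fiber}, it has a left adjoint $s'$ whose unit $e\to\iota s'e$ is the cocartesian lift of $te\to\pt$. Every cocartesian morphism has the form $[A\to X]\to[A\to Y]$, and so is inverted by $s$. Hence $s\simeq s\iota s'\simeq s'$.

(c) We just saw one implication. Any morphism is a cocartesian morphism followed by a morphism in a fiber. So for the converse, it suffices to show that $\Lo(\M_{/X})\to\Lo\M$ is conservative. By (R3), any morphism of $\Lo(\M_{/X})$ is equivalent to the image of a morphism $g$ of $\M_{/X}$. If $g$ becomes invertible in $\Lo\M$, then it is a weak equivalence, again by (R3).

(d) By (b), the functors $t$ and $s$ preserve colimits. They are jointly conservative by (c), since a cocartesian morphism over an equivalence is an equivalence. As $\Theta(\M)$ has finite colimits, they jointly detect them.
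\end{proof}

Next we lift morphisms from $\Theta(\M)$ back to $\M$. For $d=[E\to P]$, put $h_d(B)=\hom(\delta B,d)$. The evident morphism $\delta E\to d$ gives a map $\hom_\M(B,E)\to h_d(B)$, natural in $B\in\M$.

\begin{lem}\label{lem:represent}
Let $E\to P$ be a fibration in $\M$, let $d=[E\to P]$, and let $A$ be cofibrant.
\begin{enumerate}
\item[(a)] Every morphism $[A\to X]\to d$ comes from a commutative square in $\M$. In particular, $\hom_\M(A,E)\to h_d(A)$ is a surjection.
\item[(b)] For any cofibration $A\to B$, the map
\[ \hom_\M(B,E)\to\hom_\M(A,E)\times_{h_d(A)}h_d(B) \]
is a surjection.
\end{enumerate}
\end{lem}

\begin{proof}
The object $E$ is fibrant in $\M_{/P}$.

(a) Work over a point of $\hom_\M(X,P)$. By \eqref{eq:fiber}, the map from the space of squares becomes $\hom_{\M_{/P}}(A,E)\to\hom_{\Lo(\M_{/P})}(A,E)$. This is a surjection by (R3).

(b) Both sides lie over $\hom_\M(B,P)$. A point of this space makes $A\to B$ a cofibration between cofibrant objects of $\M_{/P}$. The cocartesian morphisms $\delta B\to[B\to P]$ are natural in $B\in\M_{/P}$. So \eqref{eq:fiber} identifies the map on fibers with that of Lemma~\ref{lem:extend} for $\N=\M_{/P}$.
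\end{proof}

Finally, we record a source of left adjoints.

\begin{lem}\label{lem:adjoint}
Let $G\to H$ be a natural transformation between left adjoint functors $\M\to\N$ of model $\infty$-categories, where $G$ is left Quillen. Then
\[ [A\to X]\longmapsto[GA\to HX]\qquad(A\in\M^c) \]
defines a left adjoint functor $\Psi:\Theta(\M)\to\Theta(\N)$.
\end{lem}

\begin{proof}
By (R1), the formula preserves marked morphisms, so $\Psi$ is defined. It lies over $H$ and preserves cocartesian morphisms. On the fiber over $X$, it is the left derived functor of the composite of left Quillen functors
\[ \M_{/X}\to\N_{/GX}\to\N_{/HX}. \]
So there it has a right adjoint $R_X$, by (R1).

Let $d\in\Theta(\N)$ lie over $Y$. Let $X$ be the value at $Y$ of the right adjoint of $H$, with counit $\varepsilon:HX\to Y$. Put $d'=R_X(\varepsilon^*d)$. For any $e\in\Theta(\M)$, the composite $\Psi d'\to\varepsilon^*d\to d$ induces a map
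\[ \hom(e,d')\to\hom(\Psi e,d), \]
lying over the equivalence $\hom(te,X)\to\hom(Hte,Y)$. On the fibers over $f:te\to X$, it is the composite of equivalences
\[ \hom(f_!e,d')\simeq\hom(\Psi f_!e,\varepsilon^*d)\simeq\hom\bigl((\varepsilon\circ Hf)_!\Psi e,d\bigr), \]
where each hom-space is taken in a fiber. So it is an equivalence, and $\Psi$ has a right adjoint.
\end{proof}

\section{The model structure on $\Theta(\M)$}\label{sec:model}

We now prove the first theorem of the introduction. Define four classes of morphisms of $\Theta(\M)$:
\begin{itemize}
\item $\bW_\Theta$ consists of the morphisms inverted by $s$, which are the $t$-cocartesian morphisms;
\item $\bF_\Theta$ consists of the morphisms that $t$ sends to fibrations;
\item $\bC_\Theta$ consists of the morphisms with the left lifting property against $\bW_\Theta\cap\bF_\Theta$;
\item $\bJ$ consists of the morphisms in $\bW_\Theta$ that $t$ sends to acyclic cofibrations.
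\end{itemize}
A \emph{basic cofibration} is a morphism $\delta(i)$, where $i$ is a cofibration between cofibrant objects of $\M$.

\begin{thm}\label{thm:model}
The classes $(\bW_\Theta,\bC_\Theta,\bF_\Theta)$ form a model structure on $\Theta(\M)$ with the following properties.
\begin{enumerate}
\item[(a)] The acyclic cofibrations are the morphisms in $\bJ$.
\item[(b)] The cofibrations are the retracts of composites $j\circ k$, where $j\in\bJ$ and $k$ is a pushout of a basic cofibration.
\item[(c)] The functor $\delta$ restricts to an equivalence $\M^c\simeq\Theta(\M)^c$.
\item[(d)] Both $t:\Theta(\M)\to\M$ and $s:\Theta(\M)\to(\Lo\M)_\triv$ are left Quillen equivalences.
\end{enumerate}
\end{thm}

The proof rests on three lemmas.

\begin{lem}\label{lem:JF}
Every morphism in $\bJ$ has the left lifting property against $\bF_\Theta$. Every morphism of $\Theta(\M)$ factors as a morphism in $\bJ$ followed by one in $\bF_\Theta$.
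\end{lem}

\begin{proof}
Let $j:e\to e'$ be cocartesian, and let $p:d\to d'$ be arbitrary. The cocartesian property gives
\begin{align*}
\hom(e',d)&\simeq\hom(e,d)\times_{\hom(te,td)}\hom(te',td),\\
\Sq(j,p)&\simeq\hom(e,d)\times_{\hom(te,td)}\Sq(tj,tp).
\end{align*}
So $\hom(e',d)\to\Sq(j,p)$ is a base change of $\hom(te',td)\to\Sq(tj,tp)$. The latter is a surjection when $j\in\bJ$ and $p\in\bF_\Theta$.

To factor $e\to d$, factor $te\to td$ as an acyclic cofibration followed by a fibration. Then take the cocartesian lift of the first map at $e$.
\end{proof}

\begin{lem}\label{lem:basic}
Basic cofibrations lie in $\bC_\Theta$.
\end{lem}

\begin{proof}
Let $i:A\to B$ be a cofibration between cofibrant objects. Let $q:d\to d'$ be cocartesian over a fibration $P\to P'$. By fibrant replacement in $\M_{/P}$, we may write $d=[E\to P]$ with $E\to P$ a fibration. Then $q$ is the morphism $[E\to P]\to[E\to P']$, and the composite $E\to P'$ is again a fibration. Consider
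\[ \hom_\M(B,E)\to\hom_\M(A,E)\times_{h_{d'}(A)}h_{d'}(B)\to h_d(A)\times_{h_{d'}(A)}h_{d'}(B)=\Sq(\delta i,q). \]
The first map is a surjection by Lemma~\ref{lem:represent}(b) for $d'$. The second is a surjection by Lemma~\ref{lem:represent}(a) for $d$. The composite factors through $h_d(B)=\hom(\delta B,d)$. Hence $\hom(\delta B,d)\to\Sq(\delta i,q)$ is a surjection.
\end{proof}

\begin{lem}\label{lem:factor}
Every morphism of $\Theta(\M)$ factors as $q\circ j\circ k$, where $k$ is a pushout of a basic cofibration, $j\in\bJ$, and $q\in\bW_\Theta\cap\bF_\Theta$.
\end{lem}

\begin{proof}
Write the source as $[A\to X]$ with $A$ cofibrant, and the target as $[E\to P]$ with $E\to P$ a fibration. By Lemma~\ref{lem:represent}(a), the morphism comes from a square in $\M$.

Factor $A\to E$ as a cofibration $i:A\to B$ followed by a weak equivalence $B\to E$. Put $X'=X\sqcup_AB$. Factor the induced map $X'\to P$ as an acyclic cofibration $X'\to Z$ followed by a fibration $Z\to P$. We obtain
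\[ [A\to X]\xrightarrow{\ k\ }[B\to X']\xrightarrow{\ j\ }[B\to Z]\xrightarrow{\ q\ }[E\to P]. \]
By construction, $j\in\bJ$ and $q\in\bW_\Theta\cap\bF_\Theta$. Finally, consider the square
\[ \begin{tikzcd}
\delta A \arrow{r}{\delta i} \arrow{d} & \delta B \arrow{d} \\
{[A\to X]} \arrow{r}[swap]{k} & {[B\to X']}.
\end{tikzcd} \]
Its image under $t$ is a pushout, and $s$ inverts both vertical maps. So it is a pushout by Lemma~\ref{lem:theta}(d).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:model}]
The $\infty$-category $\Theta(\M)$ is finitely bicomplete by Lemma~\ref{lem:theta}(a). The three classes contain the equivalences and are closed under composition and retracts, and $\bW_\Theta$ satisfies two-out-of-three. The class $\bC_\Theta$ is also closed under pushouts, and $\bJ$ is closed under retracts.

By Lemma~\ref{lem:JF}, we have $\bJ\subset\bC_\Theta\cap\bW_\Theta$. Conversely, let $f\in\bC_\Theta\cap\bW_\Theta$, and factor it as $p\circ j$ with $j\in\bJ$ and $p\in\bF_\Theta$. Then $p\in\bW_\Theta$ by two-out-of-three. So $f$ lifts against $p$, and is therefore a retract of $j$. This proves (a).

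Lemma~\ref{lem:JF} now supplies one lifting axiom and one factorization axiom. The other lifting axiom is the definition of $\bC_\Theta$. The other factorization axiom follows from Lemmas~\ref{lem:basic} and~\ref{lem:factor}. Thus we have a model structure, and (b) follows from Lemma~\ref{lem:factor} by the retract argument.

For (c), note that $\delta\varnothing$ is initial by Lemma~\ref{lem:theta}(d). So $\delta A$ is cofibrant whenever $A$ is. Conversely, let $e$ be cofibrant, and apply the proof of Lemma~\ref{lem:factor} to $[\varnothing\to\varnothing]\to e$. It shows that $e$ is a retract of some $[B\to Z]$, where $B\to Z$ is an acyclic cofibration between cofibrant objects. But $[B\to Z]\simeq\delta Z$. Hence the unit $e\to\delta te$ is a retract of an equivalence, and $te$ is a retract of $Z$. So $e\simeq\delta te$ with $te$ cofibrant.

For (d), the functor $\delta$ preserves fibrations because $t\delta\simeq\id$, and weak equivalences because $s\delta\simeq\gamma$. So $t\dashv\delta$ is a Quillen adjunction. By (c), a morphism from a cofibrant object to $\delta Y$ has the form $\delta(f)$, and its adjunct is $f$. By (R3), $\delta(f)$ is a weak equivalence if and only if $f$ is. So this is a Quillen equivalence.

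The left adjoint $s$ inverts all weak equivalences, so it is left Quillen. The adjunct of $g:e\to\iota c$ is $s(g):se\to s\iota c\simeq c$. This is an equivalence exactly when $g\in\bW_\Theta$. So $s\dashv\iota$ is a Quillen equivalence as well.
\end{proof}

\section{The proofs of Theorems~\ref{thm:span} and~\ref{thm:class}}\label{sec:proofs}

We return to an arbitrary $\infty$-operad $\Op$. We first construct the span of Theorem~\ref{thm:span} in $\Alg_\Op(\Cat_\infty)$, where all coherence data are supplied by localization. It then remains only to check conditions on its objects and morphisms.

The functors $\Rel_\infty\to\Cat_\infty$ and $\Model_\Op\to\Alg_\Op(\Cat_\infty)$ induce inclusions of components on hom-spaces. So to lift a diagram along either of them, it suffices to equip its objects with the extra data and check that its morphisms respect those data. We use this without further comment.

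\begin{lem}\label{lem:L}
For $\M\in\Model_\Op$, we have $(\Lo\M)_a\simeq\Lo(\M_a)$. Moreover, $\Lo$ defines a functor $\Model_\Op\to\Closed_\Op$ that inverts the Quillen equivalences, and $\Lo\circ(-)_\triv\simeq\id$.
\end{lem}

\begin{proof}
The first claim and finite bicompleteness are (R2). Every object of $\Lo\M$ is the image of a cofibrant object. So an operation of $\Lo\M$ with all variables but one fixed is the left derived functor of a left Quillen functor. It is therefore a left adjoint, by (R1). Likewise $\Lo(F)_a\simeq\mathbb LF_a$ is a left adjoint, and is an equivalence if $F$ is a Quillen equivalence. For a trivial model structure, $\M^\flat=\M$ and only equivalences are inverted.
\end{proof}

\begin{constr}\label{con:monoidal}
Let $\M\in\Model_\Op$. Since $\Fun([1],-)$ preserves products, $\Fun([1],\M)$ is an $\Op$-monoidal $\infty$-category. The arrows with source in $\M^\flat$ span an $\Op$-monoidal full subcategory $\Ar^\flat(\M)$. By the unit axiom, its operations preserve marked morphisms. Thus we obtain a functor
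\[ \Ar^\flat:\Model_\Op\to\Alg_\Op(\Rel_\infty). \]
Let $\Theta(\M)$ be the localization of $\Ar^\flat(\M)$. In each color, this is Construction~\ref{con:theta} with $\M'=\M^\flat_a$, and we give it the model structure of Theorem~\ref{thm:model}.

The target, source and diagonal functors induce $\Op$-monoidal functors
\[ t:\Theta(\M)\to\M,\qquad s:\Theta(\M)\to\Lo\M,\qquad\delta:\M^\flat\to\Theta(\M), \]
which are natural in $\M\in\Model_\Op$. As $\Op$-monoidal functors, $t\delta$ is the inclusion of $\M^\flat$ and $s\delta$ is $\gamma$.
\end{constr}

\begin{lem}\label{lem:cube}
Let $\varphi$ be an operation of arity $n\geq1$, and let $i_j:A_j\to B_j$ be cofibrations between cofibrant objects of $\M$. Then
\[ \varphi^\square(\delta i_1,\dots,\delta i_n)\simeq\delta\,\varphi^\square(i_1,\dots,i_n), \]
and this is a basic cofibration.
\end{lem}

\begin{proof}
Let $K:[1]^n\to\M$ be the cube determined by the $i_j$. Since $\delta$ is $\Op$-monoidal on $\M^\flat$, the cube determined by the $\delta i_j$ is $\delta K$.

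For $v\in[1]^n$, the map $\colim_{w<v}K(w)\to K(v)$ is a pushout product. Its $j$th argument is $i_j$ if $v_j=1$, and is $\varnothing\to A_j$ if $v_j=0$. So this map is a cofibration.

We claim that for every downward closed $S\subset[1]^n$, the colimit of $K|_S$ is cofibrant and is preserved by $\gamma$. This holds for $S$ empty, by (R2). Otherwise, choose a maximal element $v\in S$. Then
\[ \colim_SK\simeq\Bigl(\colim_{S\setminus\{v\}}K\Bigr)\sqcup_{\colim_{w<v}K(w)}K(v), \]
and the same formula holds for $\gamma K$. The claim follows by induction on the size of $S$, using (R2).

Now take $S$ to be the complement of the last vertex. Its colimit is cofibrant, and $\delta$ preserves it by Lemma~\ref{lem:theta}(d).
\end{proof}

\begin{lem}\label{lem:object}
If $\M$ is an $\Op$-monoidal model $\infty$-category, then so is $\Theta(\M)$.
\end{lem}

\begin{proof}
We first show that $\Theta(\M)$ is closed. Fix all variables but one of an operation $\varphi$, at objects $[A_j\to X_j]$ with $A_j$ cofibrant. Put
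\[ G=\varphi(A_1,\dots,-,\dots,A_n),\qquad H=\varphi(X_1,\dots,-,\dots,X_n). \]
Both are left adjoints, $G$ is left Quillen, and the maps $A_j\to X_j$ give a transformation $G\to H$. The resulting functor of the remaining variable is the functor $\Psi$ of Lemma~\ref{lem:adjoint}. So it is a left adjoint.

Next, let $f_1,\dots,f_n$ be cofibrations of $\Theta(\M)$, and put $f=\varphi^\square(f_1,\dots,f_n)$. The functors $t$ and $s$ are $\Op$-monoidal and preserve finite colimits, so they commute with pushout products.

Suppose that some $f_j$ lies in $\bJ$. Since $t$ is left Quillen, $t(f)$ is an acyclic cofibration, by the pushout product axiom in $\M$. Also $s(f)$ is an equivalence, since $s(f_j)$ is one. So $f\in\bJ$.

It remains to show that $f$ is a cofibration in general. Fix all arguments but the $j$th. Since $\Theta(\M)$ is closed, the class of those $f_j$ for which $f$ is a cofibration is closed under pushouts, composition and retracts. Applying Theorem~\ref{thm:model}(b) in one variable at a time, we may assume that each $f_j$ either lies in $\bJ$ or is a basic cofibration. If one of them lies in $\bJ$, we are done by the previous paragraph. Otherwise Lemma~\ref{lem:cube} applies.

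Finally, $s$ is $\Op$-monoidal and creates the weak equivalences. So the operations of $\Theta(\M)$ preserve all weak equivalences, which gives the unit axiom.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:span}]
By Lemma~\ref{lem:object}, the objects $\Theta(\M)$ lie in $\Model_\Op$. Let $F:\M\to\N$ be a morphism of $\Model_\Op$. In each color, $\Theta(F)$ is a left adjoint, by Lemma~\ref{lem:adjoint} with $G=H=F_a$. We have
\[ s\,\Theta(F)\simeq\Lo(F)\,s\qquad\text{and}\qquad t\,\Theta(F)\simeq F\,t. \]
So $\Theta(F)$ preserves all weak equivalences, and preserves $\bJ$. It sends a basic cofibration $\delta(i)$ to the basic cofibration $\delta(Fi)$. By Theorem~\ref{thm:model}(b), it therefore preserves cofibrations. Thus $\Theta$ is an endofunctor of $\Model_\Op$.

By Theorem~\ref{thm:model}(d), the $\Op$-monoidal functors $s$ and $t$ are left Quillen equivalences in each color. We must check that they preserve weak equivalences in $\Theta(\M)^\flat$. This is clear for $s$. The functor $\delta:\M^\flat\to\Theta(\M)$ is fully faithful and $\Op$-monoidal, and it identifies the cofibrant objects by Theorem~\ref{thm:model}(c). So it is an equivalence onto $\Theta(\M)^\flat$, with inverse $t$. By (R3), it identifies the weak equivalences on the two sides. This proves the condition for $t$. Hence $s$ and $t$ are natural Quillen equivalences in $\Model_\Op$.

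The equivalence $\delta:\M^\flat\simeq\Theta(\M)^\flat$ induces an equivalence $\Lo\M\simeq\Lo\Theta(\M)$. Since $t\delta$ is the inclusion and $s\delta\simeq\gamma$, it is inverse to both $\Lo(t)$ and $\Lo(s)$. So $\Lo(t)\simeq\Lo(s)$.

The last assertion follows from Lemma~\ref{lem:theta}(a), (R2) and (R3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
By Lemma~\ref{lem:L}, the functor $\Lo$ descends to the localization of $\Model_\Op$, and $\Lo\circ(-)_\triv\simeq\id$. The natural transformations $s$ and $t$ of Theorem~\ref{thm:span} become invertible in this localization. There they identify $(-)_\triv\circ\Lo$ with the identity. So the two functors are inverse equivalences.

The functors $\Lo$, $\Theta$ and $(-)_\triv$ all preserve the locally small bicomplete objects. So the same argument proves the second statement.
\end{proof}

\section{Presenting functors and replacing models}\label{sec:consequences}

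In \S\ref{sub:zigzags} we spell out what Theorem~\ref{thm:span} says about individual model $\infty$-categories. In \S\ref{sub:limits} we show that neither the span nor the use of $\infty$-categories can be dispensed with.

\subsection{Zigzags of Quillen functors}\label{sub:zigzags}

\begin{cor}\label{cor:zigzag}
Let $\M,\N\in\Model_\Op$. Every $\Op$-monoidal left adjoint $\Phi:\Lo\M\to\Lo\N$ is induced by the zigzag of $\Op$-monoidal left Quillen functors
\[ \M\xleftarrow{\ t\ }\Theta(\M)\xrightarrow{\ \Phi s\ }(\Lo\N)_\triv\xleftarrow{\ s\ }\Theta(\N)\xrightarrow{\ t\ }\N, \]
whose backward arrows are Quillen equivalences. In particular, $\M$ and $\N$ are joined by a zigzag of $\Op$-monoidal Quillen equivalences if and only if $\Lo\M\simeq\Lo\N$ as $\Op$-monoidal $\infty$-categories. In that case four of them suffice.
\end{cor}

\begin{proof}
The zigzag induces $\Phi$ because $\Lo(s)\simeq\Lo(t)$. If $\Phi$ is an equivalence, then $\Phi s$ is a Quillen equivalence. The ``only if'' direction is part of Lemma~\ref{lem:L}.
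\end{proof}

The analog of a simplicial model category in this setting is a \emph{simplicio-spatial} model $\infty$-category. This is one enriched over the Kan--Quillen model structure $s\Sp_{\mathrm{KQ}}$ on simplicial spaces \cite[Definition 6.2]{MG2}.

\begin{cor}\label{cor:hovey}
Let $\M$ be a locally small bicomplete (symmetric) monoidal model $\infty$-category. Then $\M$ is joined by a span of (symmetric) monoidal Quillen equivalences to one that receives a (symmetric) monoidal left Quillen functor from $s\Sp_{\mathrm{KQ}}$, and so is simplicio-spatial.
\end{cor}

\begin{proof}
Take $(\Lo\M)_\triv$, which is locally small, bicomplete and closed. Tensoring with its unit is a (symmetric) monoidal functor from the $\infty$-category $\Sp$ of spaces \cite[\S4.8.1]{HA}, with right adjoint $\hom(\mathbf 1,-)$. Geometric realization $s\Sp\to\Sp$ is a left adjoint that preserves finite products and inverts the weak equivalences of $s\Sp_{\mathrm{KQ}}$. The composite is the required left Quillen functor. The resulting action of $s\Sp$ extends to a two-variable adjunction, because $\Lo\M$ is closed and this functor has a right adjoint.
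\end{proof}

\begin{cor}
A symmetric monoidal model $\infty$-category with presentable localization is joined by four symmetric monoidal Quillen equivalences to a combinatorial simplicial symmetric monoidal model $1$-category.
\end{cor}

\begin{proof}
By \cite{NS}, such a model $1$-category exists with the same symmetric monoidal localization. Apply Corollary~\ref{cor:zigzag}.
\end{proof}

\subsection{Two limitations}\label{sub:limits}

\begin{ex}\label{ex:single}
Let $\M$ be the category of simplicial sets with the Kan--Quillen model structure, so that $\Lo\M\simeq\Sp$. The pushout of $\pt\leftarrow\pt\sqcup\pt\to\pt$ is $\pt$ in $\M$, but is $S^1$ in $\Sp$. A left Quillen equivalence $\M\to\Sp_\triv$ would send $\pt$ to $\pt$ and preserve this pushout, which is impossible.

In the other direction, any left adjoint from $\Sp$ to a $1$-category inverts $S^1\to\pt$, because fold maps are epimorphisms in a $1$-category. So it cannot be a left Quillen equivalence. Hence the span in Theorem~\ref{thm:model} cannot be shortened to a single left Quillen equivalence.
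\end{ex}

\begin{ex}\label{ex:strict}
Let $\Op$ be the space $K(\mathbb Z,3)$, regarded as an $\infty$-operad with only unary operations. The space of model $1$-categories is $2$-truncated. So every $\Op$-shaped diagram of model $1$-categories is constant, and has constant localization.

On the other hand, let $P\to K(\mathbb Z,3)$ be the path fibration. The diagram $b\mapsto\Sp_{/P_b}$ is an object of $\Closed_\Op$. One recovers $P_b$ naturally as the space of completely compact objects of $\Sp_{/P_b}$ \cite[Proposition 5.1.6.8]{HTT}. Since the path fibration is nontrivial, this diagram is not constant. So it is not the localization of any diagram of model $1$-categories, as claimed in Remark~\ref{rem:scope}.
\end{ex}

\begin{thebibliography}{MG3}

\bibitem[Ara]{Ara} K.~Arakawa, \emph{On the equivalence of two approaches to multiplicative homotopy theories}, arXiv:2603.23018.

\bibitem[CM]{CM} P.~Cagne and P.-A.~Melli\`es, \emph{On bifibrations of model categories}, Adv. Math. \textbf{370} (2020).

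\bibitem[Cis]{Cis} D.-C.~Cisinski, \emph{Higher categories and homotopical algebra}, Cambridge University Press, 2019.

\bibitem[Dug]{Dug} D.~Dugger, \emph{Combinatorial model categories have presentations}, Adv. Math. \textbf{164} (2001).

\bibitem[HP]{HP} Y.~Harpaz and M.~Prasma, \emph{The Grothendieck construction for model categories}, Adv. Math. \textbf{281} (2015).

\bibitem[Hin]{Hin} V.~Hinich, \emph{Dwyer--Kan localization revisited}, Homology Homotopy Appl. \textbf{18} (2016).

\bibitem[Hov]{Hov} M.~Hovey, \emph{Algebraic topology problem list: model categories}, online list, Problem 10.

\bibitem[HA]{HA} J.~Lurie, \emph{Higher algebra}, 2017.

\bibitem[HTT]{HTT} J.~Lurie, \emph{Higher topos theory}, Princeton University Press, 2009.

\bibitem[MG1]{MG1} A.~Mazel-Gee, \emph{Model $\infty$-categories I: some pleasant properties of the $\infty$-category of simplicial spaces}, arXiv:1412.8411.

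\bibitem[MG2]{MG2} A.~Mazel-Gee, \emph{Model $\infty$-categories II: Quillen adjunctions}, arXiv:1510.04392.

\bibitem[MG3]{MG3} A.~Mazel-Gee, \emph{Model $\infty$-categories III: the fundamental theorem}, arXiv:1510.04777.

\bibitem[NS]{NS} T.~Nikolaus and S.~Sagave, \emph{Presentably symmetric monoidal $\infty$-categories are represented by symmetric monoidal model categories}, Algebr. Geom. Topol. \textbf{17} (2017).

\bibitem[Pav]{Pav} D.~Pavlov, \emph{Combinatorial model categories are equivalent to presentable quasicategories}, J. Pure Appl. Algebra \textbf{229} (2025).

\bibitem[Qui]{Qui} D.~Quillen, \emph{Homotopical algebra}, Lecture Notes in Math. \textbf{43}, Springer, 1967.

\bibitem[Roi]{Roi} A.~Roig, \emph{Model category structures in bifibred categories}, J. Pure Appl. Algebra \textbf{95} (1994).

\bibitem[Szu]{Szu} K.~Szumi{\l}o, \emph{Two models for the homotopy theory of cocomplete homotopy theories}, arXiv:1411.0303.

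\end{thebibliography}

\end{document}
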